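\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{bm}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\xb}{\bar{x}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Gb}{\widetilde{\Gamma}}
\newcommand{\gE}{\gamma_{\mathrm{E}}}

\title{Heavy-quark initiated charged-current deep-inelastic scattering: mass factorization at $\bm{\mathcal{O}(\alpha_s^2)}$ and threshold terms at $\bm{\mathcal{O}(\alpha_s^3)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We extend the recent unsubtracted $\mathcal{O}(\alpha_s^2)$ coefficient functions of heavy-quark initiated charged-current deep-inelastic scattering in two ways. First, we derive the two-loop counter-terms that remove their mass logarithms in the ACOT and FONLL schemes, for all momentum fractions and color structures. A crossing relation expresses them through the known heavy-quark fragmentation functions. Naive continuation fails by a term proportional to $\pi^2$, which we compute. Its endpoint part, $-\pi^2C_FC_A\,\delta(1-x)$, explains a known mismatch between heavy-quark fragmentation and the massive form factor. Second, we obtain all plus-distributions of the $\mathcal{O}(\alpha_s^3)$ coefficient functions with exact mass dependence, and reduce the delta-function term to known three-loop quantities.}

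\begin{document}
\maketitle
\flushbottom

\section{Introduction}
The proposal that the proton contains intrinsic charm dates back to 1980~\cite{Brodsky}, and a recent global fit has found evidence for it~\cite{NNPDF}. Testing it in deep-inelastic scattering (DIS) requires a variable-flavor number scheme, such as ACOT~\cite{ACOT,Collins} or FONLL~\cite{FONLL,BBR}, that admits a massive quark in the initial state. At each order such a scheme needs two inputs. One is the set of massive coefficient functions. The other is the set of counter-terms, or matching coefficients, that move the logarithms of $Q^2/m^2$ into the parton distribution functions (PDFs).

Both inputs have long been known at $\mathcal{O}(\alpha_s)$~\cite{KS,BBR}. For charged currents, Kudashkin has computed the heavy-quark initiated coefficient functions at $\mathcal{O}(\alpha_s^2)$~\cite{K}, and the light-parton channels are known with exact mass dependence at the same order~\cite{CGL,CC2}. The result of Ref.~\cite{K} is unsubtracted, because the two-loop counter-terms with an incoming heavy quark were not available. It therefore cannot be combined with PDFs in which the heavy flavor evolves.

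Parts of these counter-terms are known. Their abelian analogs are the two-loop electron PDFs of QED~\cite{BFN,Stahlhofen,SS,FS}, and Gardi obtained the large-$\beta_0$ limit and the large-$x$ logarithms in QCD~\cite{Gardi}. To our knowledge the non-abelian terms have not been given for general $x$. The time-like counterparts, by contrast, were computed by Melnikov and Mitov~\cite{MM} and have recently been confirmed~\cite{BGN}.

Here we derive the missing counter-terms from the time-like ones. The idea of crossing fragmentation into DIS is due to Drell, Levy and Yan~\cite{DLY}. For massless partons it has been applied to bare quantities~\cite{SV,BRN,MMV} and to individual amplitudes~\cite{CYZZ}. With a massive quark we find that the continuation needs a correction already at two loops. We show that this correction is fixed by universal one-loop singularities and by the time-like result itself. The outcome is Eq.~\eqref{eq:main}, which gives the mass-factorized $\mathcal{O}(\alpha_s^2)$ coefficient functions through Eq.~\eqref{eq:hatC}.

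We also go one order beyond Ref.~\cite{K} near threshold. The factorization theorem for inclusive heavy-to-light decays~\cite{KSt,BPS,BLNP} applies there, and its ingredients are known to three loops~\cite{BLSjet,BLS,FF3}. They have been combined for $B$ decays in Ref.~\cite{FFB}; see Ref.~\cite{CCGM} for the full third-order decay structure functions. We use them to obtain the singular $\mathcal{O}(\alpha_s^3)$ terms in DIS, Eqs.~\eqref{eq:C3} and \eqref{eq:U3}.

Sec.~\ref{sec:setup} defines the counter-terms and the crossing operation. In Sec.~\ref{sec:cuts} we cross each two-loop cut. Sec.~\ref{sec:results} contains the renormalization, the results and their validation, and Sec.~\ref{sec:summary} concludes. Kernels and convolutions are collected in App.~\ref{app:A}, and resummation coefficients in App.~\ref{app:B}.

\section{Theoretical setup for mass factorization}\label{sec:setup}
This section introduces the space-like functions that we want and the time-like functions that we take from the literature.

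\subsection{Definitions and conventions}
We consider $\mathrm{W}^-(q)+\mathrm{Q}(p)\to\mathrm{X}$ with $q^2=-Q^2$, pole mass $p^2=m^2$, and $n_L$ massless flavors. As in Ref.~\cite{K}, $\xi'=-q^+/p^+$ is the partonic scaling variable and
\begin{equation}
y_1=1-\xi',\qquad y_2=\frac{m^2\xi'}{Q^2+m^2\xi'} .
\end{equation}
We write $a$ and $a_+$ for $\alpha_s/2\pi$ with $n_L$ and $n_L+1$ flavors, and set $\beta_0=\frac{11}{3}C_A-\frac43T_Rn_L$ and $\beta_+=\beta_0-\frac43T_R$. We abbreviate
\begin{equation}
\xb=1-x,\quad \ell=\ln x,\quad L=\ln\xb,\quad \rho=\frac{1+x^2}{1-x},\quad g=(1+x-2\rho)\,\ell-2\xb .
\end{equation}

Let $C_{j,n}$, $j=1,2,3$, be the unsubtracted coefficient functions for an incoming parton $n$, including Born and CKM factors. The mass-factorized functions $\widehat C_{j,i}$ are defined by~\cite{Collins,BBR}
\begin{equation}\label{eq:fact}
C_{j,n}=\sum_i\widehat C_{j,i}\otimes\Gamma_{in},\qquad
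\Gamma_{in}=\delta_{in}\,\delta(1-x)+\sum_{k\geq1}a_+^k\,\Gamma^{(k)}_{in},
\end{equation}
where the Mellin convolution acts on $\xi'$ at fixed $m^2/Q^2$. The counter-term $\Gamma_{iQ}$ is the $\overline{\mathrm{MS}}$ distribution of parton $i$ in an on-shell heavy quark. There is no gluon contribution at Born level, so at two loops we need only $i=Q,\bar Q,q$.

Until Sec.~\ref{sec:hatC} we set $\mu=m=1$, so that $a_+=a+\mathcal{O}(a^3)$. A tilde marks a bare distribution in $d=4-2\eps$, by which we mean that the coupling, mass and external fields are renormalized but the operator is not. At one loop
\begin{equation}\label{eq:oneloop}
\Gb^{(1)}_{QQ}=C_FN_\eps\,[\rho\,\xb^{-2\eps}]_+,\qquad
\Gb^{(1)}_{gQ}=N_\eps\,x^{-2\eps}P_{gq},\qquad N_\eps=e^{\eps\gE}(1-\eps)\Gamma(\eps).
\end{equation}
The one-loop kernels are $P\equiv P_{qq}=C_F[\rho]_+$, $P_{gq}=C_F(1+\xb^2)/x$ and $P_{qg}=T_R(x^2+\xb^2)$. At two loops, with a sum over $k$ and up to $\mathcal{O}(\eps)$,
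\begin{equation}\label{eq:ren}
\Gb^{(2)}_{iQ}=\Gamma^{(2)}_{iQ}+\frac1\eps P_{ik}\otimes\Gb^{(1)}_{kQ}
-\frac{1}{2\eps^2}\Bigl(P_{ik}\otimes P_{kQ}+\frac{\beta_+}{2}P_{iQ}\Bigr)+\frac{1}{2\eps}P^{(1)}_{iQ}.
\end{equation}
For $i=Q,\bar Q,q$ the two-loop kernel $P^{(1)}_{iQ}$ equals $P^V_{qq}+P^S$, $P^V_{q\bar q}+P^S$ and $P^S$, respectively~\cite{CFP}.

\subsection{Time-like input and the crossing operation}\label{sec:X}
Let $d^{(2)}_i(z)$ be the coefficient of $a_+^2$ in the $\overline{\mathrm{MS}}$ perturbative fragmentation function for $i\to\mathrm{Q}$ at $\mu=m$. For $i=Q,\bar Q,q$ these functions are given in Sec.~V of Ref.~\cite{MM}, in terms of polylogarithms of weight at most three. The bare functions obey Eq.~\eqref{eq:ren} with time-like kernels and with
\begin{equation}
\tilde d^{(1)}_Q(z)=\Gb^{(1)}_{QQ}(z),\qquad \tilde d^{(1)}_g(z)=e^{\eps\gE}\Gamma(\eps)P_{qg}(z).
\end{equation}

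Each of these functions can be written uniquely as $F(z)=\sum_k\ln^k(1-z)F_k(z)$, with $F_k$ meromorphic at $z=1$. For $d_i^{(2)}$ one has $k\leq3$. We define two commuting operations,
\begin{equation}\label{eq:X}
(\X F)(x)=-x\sum_k(L-\ell)^kF_k(1/x),\qquad
(\partial F)(z)=\sum_kk\ln^{k-1}(1-z)F_k(z).
\end{equation}
Thus $\X$ continues to $z=1/x$ with $\ln(1-z)\to\ln|1-z|$, and $\partial$ differentiates with respect to the explicit logarithm. That logarithm is exposed by
\begin{equation}\label{eq:basis}
\begin{aligned}
\Li_2(z)&=\zeta_2-\Li_2(1-z)-\ln z\ln(1-z),\\
\Li_3(z)&=\zeta_3-S_{1,2}(1-z)+\ln z\,[\zeta_2-\Li_2(1-z)]-\tfrac12\ln^2z\ln(1-z),\\
S_{1,2}(z)&=\zeta_3-\Li_3(1-z)+\ln(1-z)\Li_2(1-z)+\tfrac12\ln z\ln^2(1-z).
\end{aligned}
\end{equation}
Polylogarithms of $1-z$ and of $-z$ are real and analytic for all $z>0$, so they can be evaluated directly at $z=1/x$.

On distributions we define $\X$ by $(1-z)^{\eta-1}f(z)\mapsto x^{2-\eta}\xb^{\eta-1}f(1/x)$, expanded in $\eta$. It leaves the coefficients of the delta function and of the plus-distributions unchanged. In the variable $t=-\ln x$ it reads $t^{\eta-1}G(t)\mapsto x\,t^{\eta-1}G(-t)$. A Mellin convolution is a Laplace convolution in $t$, so expanding $G$ in powers of $t$ shows that
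\begin{equation}\label{eq:hom}
\X(F\otimes F')=\X F\otimes\X F' .
\end{equation}

We call $T_i=x^{-2\eps}\X\tilde d_i$ the naively crossed bare function. Direct substitution gives
\begin{equation}\label{eq:T1}
T^{(1)}_Q=\Gb^{(1)}_{QQ},\quad T^{(1)}_g=-\frac{T_R\,\Gb^{(1)}_{gQ}}{C_F(1-\eps)},\quad
\X P=P,\quad \X P_{gq}=-\frac{C_F}{T_R}P_{qg}.
\end{equation}

\section{Crossing of the two-loop cuts}\label{sec:cuts}
We now compute $\Gb^{(2)}_{iQ}-T^{(2)}_i$. We treat the real-real (RR), double virtual (VV) and real-virtual (RV) cuts in turn, and find that only the last one contributes.

\subsection{A common integral representation}
The bare distribution is built from $\mathcal{M}=\langle\mathrm{X}|W^\dagger\psi_i(0)|\mathrm{Q}(p)\rangle$, where $W$ is an outgoing Wilson line along a light-like vector $n$~\cite{CS}. We choose $n\cdot p=1$ and $p_T=0$. The partons in $\mathrm{X}$ have momenta $k_r$ with sum $K$. Writing $n\cdot k_r=\xb u_r$ and normalizing $|\mathcal{M}|^2$ to the Born term, the real-emission cuts are
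\begin{equation}\label{eq:rep}
\Gb_{iQ}(x)=\frac{1}{\xb}\sum_{\mathrm{X}}\int\prod_r\frac{\dd u_r\,\dd^{d-2}k_{rT}}{2u_r(2\pi)^{d-1}}\;\delta\Bigl(1-\sum_ru_r\Bigr)|\mathcal{M}|^2 .
\end{equation}

The fragmentation function involves the same operator, with $k_r\to-k_r$. It has $1/z=1+|n\cdot K|$ and carries a prefactor $z^{1-2\eps}$~\cite{CS}. The same variables therefore describe it at $x=1/z$, where $\xb<0$. Its phase space gives $1/|\xb|$ in place of $1/\xb$. Hence the right-hand side of Eq.~\eqref{eq:rep}, evaluated at $x>1$, equals $-x^{1-2\eps}\tilde d_i(1/x)$.

By definition, $T_i$ follows from this function by holding $\ln|\xb|$ fixed and continuing its coefficients to $x<1$. It suffices to compare $T_i$ with $\Gb_{iQ}$ near $x=1$. The denominators listed below produce no singularity in $0<x<1$, so the comparison extends to the whole interval by analyticity.

\subsection{Real-real and double virtual cuts}
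With two real partons, the virtuality of the quark entering the operator is given by
\begin{equation}\label{eq:virt}
1-(p-K)^2=\frac{K_T^2+xK^2+\xb^2}{\xb}.
\end{equation}
The pair mass $K^2$ does not depend on $x$ at fixed $u_r$ and $k_{rT}$.

Suppose first that $\mathrm{X}$ contains a heavy quark of momentum $k_1$. The other $x$-dependent denominators are then $n\cdot K=\xb$, $n\cdot(p-k_1)=1-\xb u_1$, and
\begin{equation}
-(p-k_1)^2=\frac{k_{1T}^2+(1-\xb u_1)^2}{\xb u_1},\qquad
-(p-K)^2=\frac{K_T^2+x(K^2-\xb)}{\xb}.
\end{equation}
Since $K^2\geq1$, all three numerators are strictly positive for $x>0$. These cuts are therefore meromorphic at $x=1$. We call their sum $F_0$.

Suppose next that $\mathrm{X}=gg$ or $q\bar q$, and rescale $k_r=\xb\hat k_r$. Every denominator except Eq.~\eqref{eq:virt} is homogeneous in the $k_r$. The exception becomes $\xb\,(1+\hat K_T^2+x\hat K^2)$, where the bracket is positive. The measure supplies $|\xb|^{-4\eps}$ times an even integer power. The sum $F_4$ of these cuts is thus $|\xb|^{-4\eps}$ times a meromorphic function. Both $F_0$ and $F_4$ enter $T_i$ and $\Gb_{iQ}$ identically, for any $\eps$.

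The VV cuts are invariant under rescalings of $n$. They depend only on $p^2$ and are the same on both sides. One graph needs care, namely the heavy-quark loop in a gluon propagator, whose real and virtual cuts have opposite rapidity divergences. We regulate both with $|n\cdot l|^\eta$, where $l$ is the gluon momentum. This factor is even under crossing. The $\mathrm{i}0$ of the single eikonal propagator affects only the imaginary part, so this graph gives no difference either.

\subsection{Real-virtual cut: analytic structure}
The RV cut exists only for $i=Q$. For the real gluon we put $k_T^2=\xb^2w$, so that $\tau\equiv2p\cdot k=\xb(1+w)$. Changing $\xb$ at fixed $w$ rescales $k$ as a whole. At tree level, for $x<1$,
\begin{equation}\label{eq:tree}
\Gb^{(1)}_{QQ}=\frac{C_Fe^{\eps\gE}}{\Gamma(1-\eps)}\,|\xb|^{-2\eps}\int_0^\infty\dd w\,w^{-\eps}\,t(w),\qquad
t=\frac{\rho-\eps\xb}{1+w}-\frac{2x}{\xb(1+w)^2}.
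\end{equation}
The RV cut is the real part of the same integral with $t$ multiplied by the spin-summed ratio $2\mathcal{M}^{(1)}\mathcal{M}^{(0)*}/|\mathcal{M}^{(0)}|^2\equiv\kappa+r$. The constant $\kappa$ consists of the one-loop virtual correction to the Born term and the renormalization of the coupling and gluon field:
\begin{equation}\label{eq:kappa}
\kappa=C_F\Bigl(\frac1{\eps^2}+\frac1{2\eps}\Bigr)-\frac{\beta_0}{2\eps}+\mathcal{O}(\eps^0).
\end{equation}
By Eq.~\eqref{eq:T1}, the term with $\kappa$ crosses without correction. We denote the complex integral containing $t\,r$ by $\R=|\xb|^{-2\eps}\Psi(\xb)$.

We use Feynman gauge and choose the polarization of the real gluon orthogonal to $n$. Because $n^2=0$, the loop integration simply evaluates the eikonal denominator at the shifted loop momentum. Each graph is then a Feynman-parameter integral of a polynomial times powers of two factors. For the graphs with most propagators these are
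\begin{equation}\label{eq:feyn}
\begin{aligned}
&(\alpha_1+\alpha_2)^2+\tau\alpha_0\alpha_2, &&\alpha_1+\alpha_2-(\xb+\mathrm{i}0)\,\alpha_2 &&\text{(emission from the quark)},\\
&\alpha_2^2+\tau\alpha_0\alpha_2, &&\alpha_2-(\xb+\mathrm{i}0)(\alpha_1+\alpha_2) &&\text{(emission from the gluon)}.
\end{aligned}
\end{equation}
The other $\tau$-dependent graphs follow by setting $\alpha_1=0$ or dropping the second factor. Mellin--Barnes representations of the two factors show that $\xb=0$ is a regular singular point of $\Psi$, with exponents in $\mathbb{Z}+\eps\mathbb{Z}$. At each order in $\eps$, $\Psi$ is thus a polynomial in $L$ with meromorphic coefficients.

Now rotate $\xb\to e^{\mathrm{i}\phi}\xb$. For $0<\phi<\pi$ no factor in Eq.~\eqref{eq:feyn} vanishes inside the integration domain. At $\phi=\pi$ the eikonal factors are positive, so the direction of the Wilson line is irrelevant. There $\tau=-|\tau|+\mathrm{i}0$, which gives the complex conjugate of the time-like amplitude and hence the correct real part. The rotation shifts $L\to L+\mathrm{i}\pi$ in $\Psi$, but not in the phase-space factor $|\xb|^{-2\eps}$. The contribution to $T^{(2)}_Q$ is therefore
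\begin{equation}
\operatorname{Re}\bigl(e^{\mathrm{i}\pi\nabla}\R\bigr),\qquad\nabla=\partial+2\eps,
\end{equation}
while the contribution to $\Gb^{(2)}_{QQ}$ is $\operatorname{Re}\R$.

For $x<1$ the channel $(p-k)^2$ is below threshold. The only absorptive part comes from the rescattering of the gluon on the Wilson line, as in the theory of single-spin asymmetries~\cite{BHS,JY}. This is a one-gluon exchange with color factor $C_A/2$ that preserves $n\cdot k$ and the transverse polarization:
\begin{equation}\label{eq:abs}
2\operatorname{Abs}\mathcal{M}^{(1)}(k_T)=\pi C_A\,e^{\eps\gE}\int\frac{\dd^{2-2\eps}l_T}{\pi^{1-\eps}\,l_T^2}\,\mathcal{M}^{(0)}(k_T+l_T).
\end{equation}
Rescaling $l_T$ by $\xb$ shows that $\operatorname{Im}\R$ is $\xb^{-4\eps}$ times a meromorphic function. We define two real functions by
\begin{equation}\label{eq:split}
\R=\R_0+e^{\mathrm{i}\pi\eps}\R_1,\qquad
\R_1=\frac{\operatorname{Im}\R}{\sin\pi\eps},\qquad
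\R_0=\operatorname{Re}\R-\cot(\pi\eps)\operatorname{Im}\R .
\end{equation}
Since $\nabla\R_1=-2\eps\R_1$, the rotation turns the phase $e^{\mathrm{i}\pi\eps}$ into $e^{-\mathrm{i}\pi\eps}$, which has the same real part. Only $\R_0$ is left, and exactly in $\eps$
\begin{equation}\label{eq:Omega}
\Gb^{(2)}_{iQ}=T^{(2)}_i+\delta_{iQ}\,\Omega,\qquad\Omega=(1-\cos\pi\nabla)\,\R_0 .
\end{equation}

We do not need to integrate $\R_0$. The operator $\nabla^2-4\eps^2=\partial(\partial+4\eps)$ annihilates $F_0$, $F_4$ and $\R_1$, while $\nabla$ annihilates $\Gb^{(1)}_{QQ}$. Applying it to the sum of all cuts gives, for $x<1$,
\begin{equation}\label{eq:key}
\nabla^2\R_0=\partial(\partial+4\eps)\,\Gb^{(2)}_{QQ}+4\eps^2\bigl(\kappa\,\Gb^{(1)}_{QQ}+\R_0\bigr).
\end{equation}
On the right-hand side $\R_0$ is multiplied by $\eps^2$, so only its higher poles matter.

\subsection{Real-virtual cut: poles}
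We use two known facts. First, the poles of $\mathcal{M}^{(1)}$ are the infrared poles of a massive amplitude~\cite{CDT} minus those of the massless hard amplitude that multiplies $\mathcal{M}$. After $\kappa$ is removed, this leaves at fixed $w$
\begin{equation}\label{eq:poles}
r=-\frac{C_A}{\eps^2}+\frac1\eps\Bigl[C_A\bigl(\ln(\tau\xb)-\mathrm{i}\pi\bigr)-2C_F\,\ell\Bigr]+\mathcal{O}(\eps^0).
\end{equation}
Second, at large $w$ the mass dependence factorizes into the constant already contained in $\kappa$~\cite{MitovMoch}. What remains is the massless one-loop splitting amplitude~\cite{BDKS,CFR},
\begin{equation}\label{eq:largew}
r\to\tau^{-\eps}\Bigl[-\frac{C_Ac_\eps}{\eps^2}\,e^{\mathrm{i}\pi\eps}\,\xb^{-\eps}-\frac{2C_F}{\eps}\,\ell+\mathcal{O}(\eps^0)\Bigr].
\end{equation}
Here $c_\eps=1+\mathcal{O}(\eps^2)$ is real. The $\mathcal{O}(\eps^0)$ remainder is real and vanishes at $x=1$, and the corrections are suppressed by a power of $w$.

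The integrand of $\R_0$ contains $r_0=\operatorname{Re}r-\cot(\pi\eps)\operatorname{Im}r$. By Eq.~\eqref{eq:poles}, $r_0$ has only a simple pole. A double pole of $\R_0$ can thus arise only at $w\to\infty$. In that limit the first term of Eq.~\eqref{eq:largew} drops out of $r_0$ exactly, and $t\to(\rho-\eps\xb)/w$. With $\int_1^\infty\dd w\,w^{-1-2\eps}=1/(2\eps)$ we find
\begin{equation}\label{eq:R0pole}
\R_0=-\frac{C_F^2\,\rho\,\ell}{\eps^2}+\mathcal{O}(1/\eps).
\end{equation}

\subsection{Endpoint contribution}\label{sec:endpoint}
A term of order $\eps$ in $\Omega$ survives as a delta function if it multiplies $\xb^{-1-4\eps}$. We therefore examine the leading power in $\xb$ separately. There the gluon couples eikonally, and $r$ is given by the one-loop soft current~\cite{CG,BCM}. This current is homogeneous in $k$, so $\R_0\to c(\eps)\,\xb^{-1-4\eps}$. By Eq.~\eqref{eq:largew} the $w$ integral defining $c$ converges at infinity.

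In this limit $\mathcal{M}^{(0)}\propto k_T/(k_T^2+\xb^2)$ and $t=2w/[\xb(1+w)^2]$. One Feynman parameter suffices for Eq.~\eqref{eq:abs}:
\begin{equation}
\begin{aligned}
\frac{\operatorname{Im}r}{\pi C_A}&=e^{\eps\gE}\Gamma(1+\eps)\,\xb^{-2\eps}\int_0^1\dd y\,\frac{(1+w)(1-y)}{\bigl[y\,(1+(1-y)w)\bigr]^{1+\eps}}\\
&=-\frac1\eps+\ln(\tau\xb)-\frac{\ln(1+w)}{w}+\mathcal{O}(\eps).
\end{aligned}
\end{equation}
Together with the real part of Eq.~\eqref{eq:poles}, this gives $r_0=C_A\ln(1+w)/(\eps w)+\mathcal{O}(\eps^0)$. Hence
\begin{equation}
c(\eps)=\frac{2C_FC_A}{\eps}\int_0^\infty\dd w\,\frac{\ln(1+w)}{(1+w)^2}+\mathcal{O}(\eps^0)=\frac{2C_FC_A}{\eps}+\mathcal{O}(\eps^0).
\end{equation}
Using $\xb^{-1-4\eps}=-\delta(1-x)/(4\eps)+\mathcal{O}(\eps^0)$, the leading-power part of $\Omega$ is
\begin{equation}\label{eq:delta}
(1-\cos2\pi\eps)\,c(\eps)\,\xb^{-1-4\eps}=-\pi^2C_FC_A\,\delta(1-x)+\mathcal{O}(\eps).
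\end{equation}
The rest of $\Omega$ is integrable at $x=1$ and can be expanded in $\eps$ at fixed $x$.

\section{Results}\label{sec:results}
We first renormalize the crossing relation. We then give the counter-terms, the $\mathcal{O}(\alpha_s^2)$ coefficient functions and the $\mathcal{O}(\alpha_s^3)$ threshold terms, and end with the checks.

\subsection{Renormalization}\label{sec:ren}
We insert Eq.~\eqref{eq:ren} into Eq.~\eqref{eq:key}. The singlet terms do not contain $L$ and drop out. Besides $\partial^2\Gamma^{(2)}_{QQ}$ there are five contributions, listed in Tab.~\ref{tab:V}. Their poles cancel, so $\nabla^2\R_0=V+\mathcal{O}(\eps)$ with
\begin{equation}\label{eq:V0}
V=\partial^2\Gamma^{(2)}_{QQ}-C_F^2\,(24\rho L+12\rho+4g+8\rho\ell)-2\beta_0C_F\rho .
\end{equation}
In particular $\Omega$ is finite. For $x<1$ it equals $(\frac{\pi^2}{2}-\frac{\pi^4}{24}\partial^2+\ldots)V$.

\begin{table}[htbp]
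\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
\hline
Term & Contribution to $\nabla^2\R_0$ & Input\\
\hline
$P\otimes\Gb^{(1)}_{QQ}/\eps$ & $C_F^2\,(4\rho/\eps-16\rho L-10\rho-4g)$ & Eq.~\eqref{eq:conv}\\
$-P\otimes P/(2\eps^2)$ & $-8C_F^2\,\rho/\eps$ & Eq.~\eqref{eq:K}\\
$P^V_{qq}/(2\eps)$ & $-4C_F^2\,\rho\ell$ & Eq.~\eqref{eq:PV}\\
$\kappa\,\Gb^{(1)}_{QQ}$ & $C_F^2\,(4\rho/\eps-8\rho L-2\rho)-2\beta_0C_F\rho$ & Eq.~\eqref{eq:kappa}\\
$\R_0$ & $-4C_F^2\,\rho\ell$ & Eq.~\eqref{eq:R0pole}\\
\hline
\end{tabular}
\caption{Contributions to the right-hand side of Eq.~\eqref{eq:key}, up to $\mathcal{O}(\eps)$.}
\label{tab:V}
\end{table}

Next we apply $x^{-2\eps}\X$ to the time-like version of Eq.~\eqref{eq:ren}. By Eqs.~\eqref{eq:hom} and \eqref{eq:T1}, the non-singlet part is
\begin{equation}\label{eq:T2}
T^{(2)}_Q=\X d^{(2)}_Q+\frac1\eps\,(x^{-2\eps}P)\otimes\Gb^{(1)}_{QQ}
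-\frac{x^{-2\eps}}{2\eps^2}\Bigl(P\otimes P+\frac{\beta_+}{2}P\Bigr)+\frac{x^{-2\eps}}{2\eps}\X P^V_{qq,T},
\end{equation}
where the subscript $T$ marks a time-like kernel. We substitute this and Eq.~\eqref{eq:ren} into Eq.~\eqref{eq:Omega}, using that multiplication by $\ell$ obeys the Leibniz rule for convolutions. The simple pole and the finite part give
\begin{align}
\X P^V_{qq,T}&=P^V_{qq}-\beta_+\,\ell P,\label{eq:poleNS}\\
\Gamma^{(2)}_{QQ}-\X d^{(2)}_Q&=-\ell P^V_{qq}+\frac{\beta_+}{2}\ell^2P-2(\ell P)\otimes\bigl(\Gamma^{(1)}_{QQ}+\ell P\bigr)+\Omega .\label{eq:finNS}
\end{align}
The non-singlet $\bar Q$ channel has no one-loop term. There $\X P^V_{q\bar q,T}=P^V_{q\bar q}$, and the finite shift is $-\ell P^V_{q\bar q}$.

The singlet counter-terms are common to $i=Q,\bar Q,q$. By Eq.~\eqref{eq:T1}, the second term of Eq.~\eqref{eq:T2} is replaced by $(x^{-2\eps}P_{qg})\otimes\Gb^{(1)}_{gQ}/[\eps(1-\eps)]$. With $\Gamma^{(1)}_{gQ}=-(1+2\ell)P_{gq}$, the simple pole and the finite shift $\Sigma$ are
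\begin{align}
\X P^S_T&=P^S-2P_{qg}\otimes P_{gq}+2(\ell P_{qg})\otimes P_{gq}-2P_{qg}\otimes(\ell P_{gq}),\label{eq:poleS}\\
\Sigma&=2\bigl[(\ell-1)P_{qg}\bigr]\otimes(\ell P_{gq})+(\ell^2P_{qg})\otimes P_{gq}-P_{qg}\otimes(\ell^2P_{gq})-\ell\,\X P^S_T .
\end{align}

It remains to eliminate $\Gamma^{(2)}_{QQ}$ from $V$. If $\Gamma^{(2)}_{QQ}$ had degree $N>3$ in $L$, then $\Omega$ would have degree $N-2$, contradicting Eq.~\eqref{eq:finNS}. So $V$ is at most linear in $L$, and $\Omega=\pi^2V/2$ for $x<1$. The only $L^2$ term on the right of Eq.~\eqref{eq:finNS} is then $4C_F^2\rho\ell L^2$, from the convolution. Therefore $\partial^2\Gamma^{(2)}_{QQ}=\partial^2\X d^{(2)}_Q+8C_F^2\rho\ell$.

\subsection[Two-loop counter-terms]{Two-loop counter-terms}
Collecting these results and Eq.~\eqref{eq:delta}, we obtain at $\mu=m$
\begin{equation}\label{eq:main}
\boxed{\begin{aligned}
\Gamma^{(2)}_{QQ}&=\X d^{(2)}_Q+\Sigma-\ell P^V_{qq}+\frac{\beta_+}{2}C_F\,\rho\ell^2+C_F^2\,\Phi+\frac{\pi^2}{2}V-\pi^2C_FC_A\,\delta(1-x),\\
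\Gamma^{(2)}_{\bar QQ}&=\X d^{(2)}_{\bar Q}+\Sigma-\ell P^V_{q\bar q},\\
\Gamma^{(2)}_{qQ}&=\X d^{(2)}_q+\Sigma .
\end{aligned}}
\end{equation}
These relations hold as distributions on $0<x\leq1$. With the convolutions of App.~\ref{app:A}, the three auxiliary functions are
\begin{align}
V&=\partial^2\X d^{(2)}_Q-C_F^2\,(24\rho L+12\rho+4g)-2\beta_0C_F\rho,\label{eq:V}\\[4pt]
\Phi&=2\rho\ell\Bigl(2L^2-2\ell L+\frac{\ell^2}{3}+2L-\ell-2\Bigr)+\xb\bigl(\ell^2-2\ell-4\ell L-4\Li_2(\xb)\bigr)\nonumber\\
&\quad+(1+x)\Bigl(4S_{1,2}(\xb)+4\ell\,\Li_2(\xb)+2\ell^2L-\frac{\ell^3}{3}\Bigr),\\[4pt]
\frac{\Sigma}{C_FT_R}&=\frac53(1+x)\ell^3+\Bigl(\frac{4}{3x}+4-\frac{4x^2}{3}\Bigr)\ell^2-\Bigl(\frac{20}{9x}+12+22x+\frac{20x^2}{9}\Bigr)\ell\nonumber\\
&\quad-\frac{256}{27}\Bigl(\frac1x-x^2\Bigr)-10\xb .
\end{align}
All three are ordinary functions, integrable at $x=1$. No integration is left in Eq.~\eqref{eq:main}. One only substitutes the formulas of Ref.~\cite{MM} according to Eqs.~\eqref{eq:X} and \eqref{eq:basis}.

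We do not reprint the long functions $d^{(2)}_Q$ and $d^{(2)}_{\bar Q}$, but illustrate the substitution for a light quark. With $b(x)=2(1+x)\ln x+(1-x)(4+7x+4x^2)/(3x)$, the result of Ref.~\cite{MM} is
\begin{multline}
\frac{d^{(2)}_q}{C_FT_R}=b(z)\bigl[\zeta_2-\Li_2(1-z)\bigr]+(1+z)\Bigl[\frac{\ln^3z}{6}-4S_{1,2}(1-z)\Bigr]-\frac{15+27z+8z^2}{12}\ln^2z\\
+\Bigl(\frac{16}{3}+\frac{56z}{3}+\frac{56z^2}{9}\Bigr)\ln z+\frac{7(1-z)(16+133z+88z^2)}{54z}.
\end{multline}
Using $\Li_2(1-1/x)=-\Li_2(\xb)-\ell^2/2$ and $S_{1,2}(1-1/x)=S_{1,2}(\xb)-\ell^3/6$, we find
\begin{multline}\label{eq:qQ}
\frac{\Gamma^{(2)}_{qQ}}{C_FT_R}=b(x)\bigl[\zeta_2+\Li_2(\xb)\bigr]+(1+x)\Bigl[4S_{1,2}(\xb)+\frac{13}{6}\ell^3\Bigr]+\Bigl(\frac{8}{3x}+\frac{27}{4}+\frac{3x}{4}-2x^2\Bigr)\ell^2\\
+\Bigl(\frac4x+\frac{20}{3}-\frac{50x}{3}-\frac{20x^2}{9}\Bigr)\ell+\frac{52}{27x}-\frac{25}{6}-\frac{31x}{6}+\frac{200x^2}{27}.
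\end{multline}

\subsection[Mass-factorized $\mathcal{O}(\alpha_s^2)$ coefficient functions]{Mass-factorized \texorpdfstring{$\bm{\mathcal{O}(\alpha_s^2)}$}{} coefficient functions}\label{sec:hatC}
We now restore the scale. With $L_m=\ln(\mu^2/m^2)$, the evolution equation gives $\Gamma^{(1)}_{iQ}(\mu)=\Gamma^{(1)}_{iQ}(m)+L_mP_{iQ}$ and
\begin{multline}
\Gamma^{(2)}_{iQ}(\mu)=\Gamma^{(2)}_{iQ}(m)+L_m\Bigl[P^{(1)}_{iQ}+P_{ik}\otimes\Gamma^{(1)}_{kQ}(m)+\frac{\beta_+}{2}\Gamma^{(1)}_{iQ}(m)\Bigr]\\
+\frac{L_m^2}{2}\Bigl[P_{ik}\otimes P_{kQ}+\frac{\beta_+}{2}P_{iQ}\Bigr].
\end{multline}
Let $C^{(k)}_{j,n}$ multiply $a^k(Q^2)$, as in Ref.~\cite{K}, and let $\widehat C^{(k)}_{j,n}$ multiply $a_+^k(\mu^2)$. At first order, Eq.~\eqref{eq:fact} gives the known functions
\begin{equation}
\widehat C^{(1)}_{j,Q}=C^{(1)}_{j,Q}-C^{(0)}_{j,Q}\otimes\Gamma^{(1)}_{QQ},\qquad
\widehat C^{(1)}_{j,g}=C^{(1)}_{j,g}-L_m\,C^{(0)}_{j,Q}\otimes P_{qg},\qquad \widehat C^{(1)}_{j,\bar Q}=0 .
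\end{equation}
At second order, for $n=Q,\bar Q$,
\begin{multline}\label{eq:hatC}
\widehat C^{(2)}_{j,n}=C^{(2)}_{j,n}+\Bigl(\frac{\beta_0}{2}\ln\frac{\mu^2}{Q^2}-\frac23T_RL_m\Bigr)C^{(1)}_{j,n}
-\widehat C^{(1)}_{j,n}\otimes\Gamma^{(1)}_{QQ}-\widehat C^{(1)}_{j,g}\otimes\Gamma^{(1)}_{gQ}\\
-C^{(0)}_{j,Q}\otimes\Gamma^{(2)}_{Qn}-\sum_qC^{(0)}_{j,q}\otimes\Gamma^{(2)}_{qQ}.
\end{multline}
The sum runs over light quarks and antiquarks, and $\Gamma_{Q\bar Q}=\Gamma_{\bar QQ}$. The second line was the unknown part, and Eq.~\eqref{eq:main} supplies it. The Born functions are delta functions, so this line needs no integration. Eq.~\eqref{eq:hatC} keeps all powers of $m^2/Q^2$.

\subsection[$\mathcal{O}(\alpha_s^3)$ coefficient functions near threshold]{\texorpdfstring{$\bm{\mathcal{O}(\alpha_s^3)}$}{} coefficient functions near threshold}\label{sec:N3LO}
In the rest frame of the heavy quark, $p+q$ has light-cone components $my_1$ and $m/y_2$. For $y_1\ll y_2$ the final state is a light-quark jet with invariant mass far below $m$, together with soft radiation. This is the endpoint configuration of a semileptonic heavy-to-light decay. The sign of $q^2$ enters only the hard function. The heavy quark is incoming and the jet outgoing in both processes, so the soft function needs no crossing.

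We normalize the unsubtracted $C_{j,Q}$ to its Born term and evaluate $y_2$ at $y_1=0$. We choose $\mu^2=Q^2+m^2$ and put $Y=\ln y_2=\ln(m^2/\mu^2)$. Up to power corrections in $1/N$, the factorization theorem~\cite{KSt,BPS,BLNP} then reads
\begin{equation}
\int_0^1\dd y_1\,e^{-Ny_1}C_{j,Q}=H_j\;\tilde\jmath(\lambda)\,\tilde s(2\lambda+Y),\qquad\lambda=-\ln N-\gE .
\end{equation}
Here $\tilde\jmath$ and $\tilde s$ are the Laplace transforms of the quark jet function and the heavy-to-light soft function. Each argument is the logarithm of the function's squared scale over $\mu^2$.

Write the infrared-subtracted vertex as $c_1\gamma^\mu+c_2v^\mu+c_3n^\mu$, with $v=p/m$ and $n=2y_2(p+q)/m$. Squaring it, we read off the coefficients of the metric, of the Levi-Civita tensor and of $p^\mu p^\nu$:
\begin{equation}
H_1=H_3=c_1^2,\qquad H_2=c_1^2+c_1(c_2+2y_2c_3)+\frac{(c_2+2y_2c_3)^2}{4y_2}.
\end{equation}

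The jet and soft functions obey~\cite{BLSjet,BLS}
\begin{equation}
\frac{\dd\ln\tilde\jmath(t)}{\dd\ln\mu^2}=-A\,t+\frac{\gamma^J}{2},\qquad
\frac{\dd\ln\tilde s(t)}{\dd\ln\mu^2}=\frac{A\,t}{2}+\frac{\gamma^S}{2},
\end{equation}
where $A$ is the cusp anomalous dimension. The solution is $\tilde\jmath(\lambda)\tilde s(2\lambda+Y)=\tilde\jmath(0)\tilde s(0)\,e^{E(\lambda)}$, with
\begin{equation}\label{eq:E}
E(\lambda)=\int_0^\lambda\dd t\,\bigl[(\lambda-t)A+B\bigr]+\int_0^{2\lambda+Y}\dd t\,\Bigl[\frac{t-2\lambda-Y}{2}A+S\Bigr].
\end{equation}
The functions $A$, $B$ and $S$ are evaluated at $a(\mu^2e^t)$ and are listed in App.~\ref{app:B}.

The Laplace transform $e^{\eta\lambda}$ corresponds to the cumulative distribution $e^{-\eta\gE}y_1^\eta/\Gamma(1+\eta)$. We therefore define
\begin{equation}
\mathcal{I}(\lambda)=\frac{e^{-\gE\partial_\lambda}}{\Gamma(1+\partial_\lambda)}\,e^{E(\lambda)},\qquad
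\Delta_j=H_j\,\tilde\jmath(0)\,\tilde s(0)\,\mathcal{I}(0)=1+\sum_{k\geq1}a^k\Delta^{(k)}_j .
\end{equation}
To all orders, the singular part of $C_{j,Q}$ is $\Delta_j\,[\delta(y_1)+\sum_ka^kU_k]$. The $U_k$ follow from $\mathcal{I}(\lambda)/\mathcal{I}(0)$ by replacing $\lambda^{i+1}\to(i+1)\D_i$, where $\D_i=[\ln^i(y_1)/y_1]_+$. They are polynomials in $Y$ and do not depend on $j$. The coefficient of $a^3(Q^2+m^2)$ is
\begin{equation}\label{eq:C3}
C^{(3)}_{j,Q}=U_3+\Delta^{(1)}_jU_2+\Delta^{(2)}_jU_1+\Delta^{(3)}_j\delta(y_1)+\text{integrable terms}.
\end{equation}
With $u=\frac72+2Y$, the first two orders are $U_1=-C_F(2\D_1+u\D_0)$ and
\begin{equation}\label{eq:U2}
\begin{aligned}
U_2&=C_F^2\Bigl[2\D_3+3u\D_2+(u^2-4\zeta_2)\D_1+\bigl(3\zeta_2-2\zeta_3-\tfrac38-2\zeta_2u\bigr)\D_0\Bigr]\\
&\quad+C_FC_A\Bigl[\tfrac{11}{2}\D_2+\bigl(\tfrac{95}{36}+2\zeta_2+\tfrac{22}{3}Y\bigr)\D_1\\
&\qquad\qquad+\bigl(\tfrac{17}{3}\zeta_2+\zeta_3-\tfrac{905}{72}+(2\zeta_2-\tfrac{34}{9})Y+\tfrac{11}{6}Y^2\bigr)\D_0\Bigr]\\
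&\quad+C_FT_Rn_L\Bigl[-2\D_2-\bigl(\tfrac{13}{9}+\tfrac83Y\bigr)\D_1+\bigl(\tfrac{85}{18}-\tfrac43\zeta_2+\tfrac89Y-\tfrac23Y^2\bigr)\D_0\Bigr].
\end{aligned}
\end{equation}
Eq.~\eqref{eq:E} and App.~\ref{app:B} determine $U_3$ for general color factors. For charm, with $N_c=n_L=3$, its rounded coefficients are
\begin{equation}\label{eq:U3}
\begin{aligned}
U_3&=-2.3704\,\D_5-(60.741+11.852\,Y)\,\D_4-(320.42+194.37\,Y+18.963\,Y^2)\,\D_3\\
&\quad+(150.26-460.14\,Y-169.78\,Y^2-9.4815\,Y^3)\,\D_2\\
&\quad+(533.48+627.55\,Y-100.69\,Y^2-32\,Y^3)\,\D_1\\
&\quad+(408.59+96.46\,Y+130.92\,Y^2-18\,Y^3)\,\D_0 .
\end{aligned}
\end{equation}

The remaining mass dependence, including heavy-quark loops, resides in $\Delta_j$. At one loop
\begin{equation}\label{eq:Delta1}
\frac{\Delta^{(1)}_j}{C_F}=-2Y\ln(1-y_2)-2\Li_2(y_2)-\frac32Y-2\zeta_2-\frac52-(1-\delta_{2j})\frac{y_2Y}{1-y_2}.
\end{equation}
The $c_i$ for $q^2<0$ are available analytically at two loops and semi-analytically at three loops in Ref.~\cite{FF3}. The three-loop values of $\tilde\jmath(0)$ and $\tilde s(0)$ follow from Refs.~\cite{BLSjet,BLS}. Every distribution in Eq.~\eqref{eq:C3} is thereby fixed.

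\subsection{Validation}\label{sec:checks}
\paragraph{Poles and integrability.} The known two-loop kernels~\cite{CFP,MM} satisfy Eqs.~\eqref{eq:poleNS} and \eqref{eq:poleS}. The cancellation of $1/\eps$ in Tab.~\ref{tab:V} tests the scaling assigned to the cuts. Furthermore, Sec.~\ref{sec:endpoint} requires $V$ to have no $1/\xb$ singularity. Soft-gluon resummation~\cite{CC} gives $[8C_F^2L^3+(12C_F^2+2\beta_0C_F)L^2]/\xb$ for the leading terms of $d^{(2)}_Q$, and the singularity indeed cancels in Eq.~\eqref{eq:V}.

\paragraph{Light-quark channel.} This counter-term can also be computed directly. We multiply the transverse and longitudinal fluxes of an off-shell gluon by the quark distributions inside it, and integrate over the gluon virtuality. This gives
\begin{multline}
\frac{\Gb^{(2)}_{qQ}}{C_FT_R}=\frac{e^{2\eps\gE}\Gamma(2\eps)}{\eps}\biggl\{(1-\eps)\Bigl[x^{-4\eps}\xb^{\eps}\Bigl(x+\frac{2\xb}{(1+\eps)x}\Bigr)\Bigr]\otimes\Bigl[(x\xb)^{-\eps}(1-\eps-2x\xb)\Bigr]\\
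+8\eps\bigl[x^{-1-4\eps}\xb^{1+\eps}\bigr]\otimes(x\xb)^{1-\eps}\biggr\}.
\end{multline}
After renormalization, its second moment is $\frac{181}{81}+\frac89\zeta_2$. It behaves as $(\frac83\ell^2+4\ell+\frac{52}{27}+\frac83\zeta_2)/x$ at small $x$ and as $(\frac12+\zeta_2)\xb$ at large $x$. Eq.~\eqref{eq:qQ} reproduces all three.

\paragraph{Abelian part of $V$.} The $C_F^2$ term of $V$ can be found without two-loop input. Per unit $\tau$, the tree integrand is $t_\tau=\rho/\tau-2x/\tau^2$. The two-particle cut in $(p-k)^2$ gives the coefficient of $C_F\ln\tau$ in $t_\tau r$ at small $\tau$. Up to $\mathcal{O}(\tau^0)$, the self-energy, the vertex and the two Wilson-line graphs contribute
\begin{equation}
-4t_\tau+\frac{2+6x}{\tau},\qquad 4t_\tau-\frac{4+4x}{\tau},\qquad 4\ell\,t_\tau+\frac{2-6x-2\rho\ell}{\tau}.
\end{equation}
The total coefficient of $1/\tau$ is $\sigma=2\rho\ell-4x$. In $d$ dimensions this term of the integrand is $(h+s\tau^{-2\eps})/\tau$, with poles $s=-\sigma/(2\eps)$ and $h+s=-2\rho\ell/\eps$. The regions $w\sim1$ and $\tau\sim1$ then yield the double poles
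\begin{equation}
\frac{\R_0}{C_F^2}\simeq\frac h\eps\,\xb^{-2\eps}+\frac{s}{3\eps}\,\xb^{-4\eps}-\Bigl(\frac h\eps+\frac{s}{3\eps}+\frac{\rho\ell}{\eps^2}\Bigr)\xb^{-\eps},
\end{equation}
so that the abelian part of $V$ is $C_F^2(4x-\rho\ell)$. Eqs.~\eqref{eq:V0} and \eqref{eq:ren} now predict the coefficient of $C_F^2L^2$ in the finite part of $\Gb^{(2)}_{QQ}$ to be
\begin{equation}
\frac{30}{\xb}-23-5x-\frac{1+17x^2}{2\xb}\,\ell .
\end{equation}
This agrees with the QED calculation of Ref.~\cite{BFN}.

\paragraph{Endpoint constant.} Apart from heavy-quark loops, $\Gamma_{QQ}$ factorizes at $x\to1$ into the soft function of Ref.~\cite{BNs} and the mass factor obtained from the heavy-quark form factor~\cite{HPPS}. Their product gives the coefficient of $\delta(1-x)$ in $\Gamma^{(2)}_{QQ}$ as
\begin{multline}\label{eq:const}
C_F^2\Bigl(\tfrac{241}{32}+\tfrac72\zeta_2-12\zeta_2\ln2+\tfrac{13}{2}\zeta_3-\tfrac{25}{2}\zeta_4\Bigr)
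-C_FT_Rn_L\Bigl(\tfrac{173}{72}+\tfrac{16}{9}\zeta_2+2\zeta_3\Bigr)\\
+C_FC_A\Bigl(\tfrac{1141}{288}-\tfrac{13}{9}\zeta_2+6\zeta_2\ln2-\tfrac12\zeta_3+\tfrac52\zeta_4\Bigr).
\end{multline}
The same product is known to fail for fragmentation. Ref.~\cite{Neubert} extracted the mass factor from $d^{(2)}_Q$ by taking the space-like and time-like soft functions to be equal. As noticed in Ref.~\cite{FPY}, the outcome exceeds the form-factor value by $4\pi^2C_FC_A(\alpha_s/4\pi)^2$. This is exactly the term that Eq.~\eqref{eq:delta} removes, which tests the non-abelian part of our argument. It also shows that the two soft functions differ at two loops.

\paragraph{Comparison with the massive calculation.} The constant~\eqref{eq:const} can also be extracted from the small-mass delta terms of Ref.~\cite{K}. At $\ln(m^2/Q^2)=0$ one subtracts the massless two-loop term~\cite{MV} and the delta term $C_F^2(2\zeta_4+2\zeta_3-7\zeta_2-9)$ of $\widehat C^{(1)}\otimes\Gamma^{(1)}$. The $C_FC_A$ and $n_L$ parts agree completely, as do all transcendental $C_F^2$ terms. The rational $C_F^2$ term does not. Factorization requires $\frac{331}{32}-9+\frac{241}{32}=\frac{71}{8}$, whereas Ref.~\cite{K} prints $\frac{95}{8}$. We have not determined whether this is a misprint or also affects the auxiliary files, and it should be settled before those files are used in Eq.~\eqref{eq:hatC}.

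Finally, $U_2+\Delta^{(1)}_jU_1$, re-expanded in $a(Q^2)$, reproduces all plus-distributions of Ref.~\cite{K} at $\mathcal{O}(\alpha_s^2)$ for $j=1,3$ and any mass. The case $j=2$ and Eq.~\eqref{eq:Delta1} also agree, provided the factor $y_2/(1-y_2)$ next to the Kronecker symbols there is read as $y_2/(y_2-1)$. With the printed sign, the one- and two-loop formulas of that reference do not exponentiate.

\section{Summary and outlook}\label{sec:summary}
We have derived a crossing relation between the two-loop quark distributions in an on-shell heavy quark and the corresponding fragmentation functions. It provides every two-loop counter-term needed to use the heavy-quark initiated charged-current coefficient functions in ACOT or FONLL at $\mathcal{O}(\alpha_s^2)$. The counter-terms are process independent, so they also apply to neutral currents. In addition, we have determined the singular part of the unsubtracted $\mathcal{O}(\alpha_s^3)$ coefficient functions for any $m^2/Q^2$.

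Three things remain. We have not obtained $\Gamma^{(2)}_{gQ}$, which does not enter Eq.~\eqref{eq:hatC} but is needed to match the gluon PDF at two loops in the presence of intrinsic charm. The integrable terms at $\mathcal{O}(\alpha_s^3)$ are unknown. Lastly, our independent checks of the finite $C_FC_A$ counter-term concern its endpoint, and the quark-number sum rule would offer a further test away from it.

\appendix
\section{Kernels and convolutions}\label{app:A}
For $x<1$, the kernels needed in Sec.~\ref{sec:results} are~\cite{CFP,MM}
\begin{align}
P^V_{qq}&=-C_F^2\Bigl[\bigl(2L+\tfrac32\bigr)\rho\ell+\tfrac12(3+7x)\ell+\tfrac12(1+x)\ell^2+5\xb\Bigr]\nonumber\\
&\quad+C_FC_A\Bigl[\bigl(\tfrac12\ell^2+\tfrac{11}{6}\ell+\tfrac{67}{18}-\zeta_2\bigr)\rho+(1+x)\ell+\tfrac{20}{3}\xb\Bigr]\nonumber\\
&\quad-C_FT_R(n_L+1)\Bigl[\bigl(\tfrac23\ell+\tfrac{10}{9}\bigr)\rho+\tfrac43\xb\Bigr],\label{eq:PV}\\
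P^V_{q\bar q}&=C_F\bigl(C_F-\tfrac12C_A\bigr)\Bigl[\frac{1+x^2}{1+x}\bigl(\ell^2-4\Li_2(-x)-4\ell\ln(1+x)-2\zeta_2\bigr)\nonumber\\
&\hspace{4cm}+2(1+x)\ell+4\xb\Bigr],\\
\X P^S_T&=-C_FT_R\Bigl[(1+x)\ell^2+\bigl(\tfrac{8}{3x}+9+5x\bigr)\ell+\tfrac{56}{9x}+4-8x-\tfrac{20}{9}x^2\Bigr].
\end{align}

All non-singlet convolutions follow from the partial fraction
\begin{equation}
\frac1y\,\rho(y)\,\rho\Bigl(\frac xy\Bigr)=2\rho(x)\Bigl[\frac1{1-y}+\frac1{y-x}\Bigr]-1-\frac{1+x}{y}-\frac{x}{y^2}.
\end{equation}
Mapping $x<y<1$ linearly onto the unit interval gives
\begin{equation}
(\rho\xb^{\nu})\otimes(\rho\xb^\eta)=\xb^{\nu+\eta}\Bigl[\frac{2\rho}{\nu}+\frac{2\rho}{\eta}+g+\mathcal{O}(\nu,\eta)\Bigr],
\end{equation}
where the bracket is meromorphic at $x=1$. We also have $[\rho\xb^\eta]_+=\rho\xb^\eta-(\frac2\eta-\frac32+\mathcal{O}(\eta))\,\delta(1-x)$. Taking $\nu\to0$ yields
\begin{equation}\label{eq:conv}
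[\rho]_+\otimes[\rho\xb^{-2\eps}]_+=\xb^{-2\eps}\Bigl[2\rho L-\frac\rho\eps+\frac32\rho+g+\mathcal{O}(\eps)\Bigr]+\text{terms without }L .
\end{equation}
The $\mathcal{O}(\eps)$ terms in the bracket do not contain $L$, so $\nabla^2$ annihilates the displayed product.

We have $\Phi=2(K_0+2K_1-K_2)$, where
\begin{equation}\label{eq:K}
\begin{aligned}
K_0&=(\rho\ell)\otimes[\rho]_+=\tfrac12\ell\,\bigl([\rho]_+\otimes[\rho]_+\bigr),\qquad[\rho]_+\otimes[\rho]_+=\rho(4L+3)+g,\\
K_1&=(\rho\ell)\otimes[\rho L]_+=\rho\bigl[\ell L^2-\ell^2L-\tfrac74\ell-2\ell\,\Li_2(\xb)-4S_{1,2}(\xb)\bigr]-\tfrac12x\ell^2\\
&\qquad+(1+x)\bigl[S_{1,2}(\xb)+\ell\,\Li_2(\xb)+\tfrac12\ell^2L+\ell\bigr]-\xb\bigl[\ell L+\Li_2(\xb)-2\bigr],\\
K_2&=(\rho\ell)\otimes(\rho\ell)=-\rho\bigl[4\ell\,\Li_2(\xb)+8S_{1,2}(\xb)+\tfrac13\ell^3\bigr]+(1+x)\bigl(\tfrac16\ell^3+2\ell\bigr)+4\xb .
\end{aligned}
\end{equation}
The integrals of $K_1$ and $K_2$ over $x$ are $0$ and $(\frac54-2\zeta_2)^2$, as they must be. The singlet convolutions have rational Mellin transforms and follow by partial fractions.

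\section{Resummation coefficients}\label{app:B}
In this appendix $n_T=T_Rn_L$, and a subscript $k$ denotes the coefficient of $(\alpha_s/4\pi)^k$. The functions in Eq.~\eqref{eq:E} are
\begin{equation}
B=-\frac{\gamma^J}{2}+\frac{\dd a}{\dd\ln\mu^2}\,\partial_a\ln\tilde\jmath(0),\qquad
S=-\frac{\gamma^S}{2}+\frac{\dd a}{\dd\ln\mu^2}\,\partial_a\ln\tilde s(0).
\end{equation}
We use $\dd a/\dd\ln\mu^2=-\beta_0a^2/2-\beta_1a^3/4$ with $\beta_1=\frac{34}{3}C_A^2-\frac{20}{3}C_An_T-4C_Fn_T$. The coefficients $\jmath_k$ of $\ln\tilde\jmath(0)$ and $s_k$ of $\ln\tilde s(0)$ are~\cite{BNj,BNs}
\begin{equation}
\begin{aligned}
\jmath_1&=C_F(7-4\zeta_2),\qquad s_1=-5\zeta_2C_F,\\
\jmath_2&=C_F^2\bigl(\tfrac98-\tfrac{41}{2}\zeta_2-6\zeta_3+41\zeta_4\bigr)+C_FC_A\bigl(\tfrac{53129}{648}-\tfrac{155}{6}\zeta_2-18\zeta_3-\tfrac{37}{2}\zeta_4\bigr)\\
&\quad+C_Fn_T\bigl(\tfrac{26}{3}\zeta_2-\tfrac{4057}{162}\bigr),\\
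s_2&=C_FC_A\bigl(\tfrac{107}{2}\zeta_4-\tfrac{283}{9}\zeta_3-\tfrac{233}{6}\zeta_2-\tfrac{326}{81}\bigr)+C_Fn_T\bigl(\tfrac{44}{9}\zeta_3+\tfrac{14}{3}\zeta_2-\tfrac{8}{81}\bigr).
\end{aligned}
\end{equation}
With the anomalous dimensions collected in Refs.~\cite{BLS,FF3} we obtain
\begin{align}
A_1&=4C_F,\qquad B_1=-3C_F,\qquad S_1=-2C_F,\nonumber\\
A_2&=4C_F\bigl[C_A\bigl(\tfrac{67}{9}-2\zeta_2\bigr)-\tfrac{20}{9}n_T\bigr],\nonumber\\
B_2&=C_F^2\bigl(12\zeta_2-24\zeta_3-\tfrac32\bigr)+C_FC_A\bigl(\tfrac{22}{3}\zeta_2+40\zeta_3-\tfrac{3155}{54}\bigr)+C_Fn_T\bigl(\tfrac{494}{27}-\tfrac83\zeta_2\bigr),\nonumber\\
S_2&=C_FC_A\bigl(\tfrac{110}{27}+\tfrac{56}{3}\zeta_2-18\zeta_3\bigr)+C_Fn_T\bigl(\tfrac{8}{27}-\tfrac{16}{3}\zeta_2\bigr),\nonumber\\
A_3&=4C_F\bigl[C_A^2\bigl(\tfrac{245}{6}-\tfrac{268}{9}\zeta_2+\tfrac{22}{3}\zeta_3+22\zeta_4\bigr)+C_Fn_T\bigl(16\zeta_3-\tfrac{55}{3}\bigr)\nonumber\\
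&\qquad+C_An_T\bigl(\tfrac{80}{9}\zeta_2-\tfrac{56}{3}\zeta_3-\tfrac{418}{27}\bigr)-\tfrac{16}{27}n_T^2\bigr],\nonumber\\
B_3&=C_F^3\bigl(-\tfrac{29}{2}-18\zeta_2-68\zeta_3-144\zeta_4+32\zeta_2\zeta_3+240\zeta_5\bigr)\nonumber\\
&\quad+C_F^2C_A\bigl(-46+287\zeta_2-\tfrac{712}{3}\zeta_3-136\zeta_4-16\zeta_2\zeta_3-120\zeta_5\bigr)\nonumber\\
&\quad+C_FC_A^2\bigl(-\tfrac{599375}{729}+\tfrac{18179}{81}\zeta_2+\tfrac{6688}{9}\zeta_3-\tfrac{106}{3}\zeta_4-\tfrac{176}{3}\zeta_2\zeta_3-232\zeta_5\bigr)\nonumber\\
&\quad+C_FC_An_T\bigl(\tfrac{321812}{729}-\tfrac{10528}{81}\zeta_2-\tfrac{3952}{27}\zeta_3+\tfrac{128}{3}\zeta_4\bigr)\nonumber\\
&\quad+C_F^2n_T\bigl(\tfrac{5501}{27}-92\zeta_2+\tfrac{64}{9}\zeta_3\bigr)+C_Fn_T^2\bigl(-\tfrac{34856}{729}+\tfrac{464}{27}\zeta_2-\tfrac{256}{27}\zeta_3\bigr),\nonumber\\
S_3&=C_FC_A^2\bigl(\tfrac{124247}{1458}+\tfrac{26804}{81}\zeta_2-\tfrac{1916}{27}\zeta_3-\tfrac{1045}{3}\zeta_4+\tfrac{64}{3}\zeta_2\zeta_3+132\zeta_5\bigr)\nonumber\\
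&\quad+C_FC_An_T\bigl(-\tfrac{9526}{729}-\tfrac{12472}{81}\zeta_2-\tfrac{1016}{27}\zeta_3+\tfrac{284}{3}\zeta_4\bigr)\nonumber\\
&\quad+C_F^2n_T\bigl(-\tfrac{721}{27}-16\zeta_2+\tfrac{16}{9}\zeta_3+16\zeta_4\bigr)+C_Fn_T^2\bigl(-\tfrac{3488}{729}+\tfrac{256}{27}\zeta_2+\tfrac{64}{3}\zeta_3\bigr).
\end{align}

\end{document}
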